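\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Os}{\mathcal{O}^{*}}
\newcommand{\opt}{\mathrm{opt}}

\title{Faster Quantum Scheduling Algorithms for $R||C_{max}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantum search becomes much stronger when it is combined with tables of partial solutions. Lu and Marinescu used search alone to schedule $N$ jobs on $M$ unrelated machines in $\mathcal{O}(\sqrt{M^N})$ iterations.

We give a quantum algorithm that finds a schedule of minimum makespan in time $\Os(1.72^N)$, for any number of machines and arbitrary processing times written in binary. A second algorithm takes time $\Os(1.707^N)$, unless the processing times have $\Omega(N)$ bits and every optimal schedule also puts $\Omega(N)$ jobs on a single machine. The second algorithm solves the traveling salesman problem in time $\Os(1.707^N)$ as well, improving Miyamoto's recent bound of $\Os(1.70961^N)$. Both algorithms use exponential quantum random access memory.
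\end{abstract}

\section{Introduction}

Grover's algorithm \cite{Grover} examines a space of candidates in about the square root of the time needed to list them. Lu and Marinescu \cite{LM} applied it to $R||C_{max}$, the problem of minimizing the makespan of $N$ jobs on $M$ unrelated machines. Their search over all assignments takes $\mathcal{O}(\sqrt{M^N})$ iterations. Classical dynamic programming over sets of jobs takes time $\Os(2^N)$, which is better once $M>4$. Here $\Os$ omits factors polynomial in the input length.

In 2019, Ambainis and his co-workers \cite{ABI} combined search with dynamic programming. They obtained $\Os(1.817^N)$ for a general class of ordering problems and $\Os(1.728^N)$ for the traveling salesman problem (TSP). Grange et al.\ \cite{Grange} carried the second bound over to several scheduling problems, sometimes with a pseudo-polynomial factor.

Three recent papers go further. Dallant \cite{Dallant} searches over randomly restricted dynamic programs, which gives the base $1.784$. Meng and Tupker \cite{MT} refine the restriction in stages and reach $1.742$ for Steiner Tree and Set Cover, without quantum random access memory. Miyamoto \cite{Miy} cuts a tour into four paths and treats one of them by a restricted dynamic program. His bound of $\Os(1.70961^N)$ is the best we know of in this family.

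We prove the following results, where the processing times are integers of $q$ bits.

\begin{theorem}\label{general}
A bounded-error quantum algorithm finds an optimal schedule for any instance of $R||C_{max}$ in time $1.72^N\,\mathrm{poly}(N,M,q)$.
\end{theorem}

\begin{theorem}\label{faster}
There is a constant $\delta>0$ such that time $1.707^N\,\mathrm{poly}(N,M,q)$ suffices whenever (a) $q\le\delta N$, or (b) some optimal schedule has at most $\delta N$ jobs on every machine. TSP on $N$ cities with arbitrary integer weights can also be solved in quantum time $\Os(1.707^N)$.
\end{theorem}

Since $1.72<\sqrt3$, Theorem \ref{general} improves on \cite{LM} for every $M\ge3$. For $M=2$ a standard method, recalled in Section \ref{walk}, takes time $\Os(2^{N/3})$.

The first algorithm stores many complete dynamic programming tables and exchanges them one at a time by a quantum walk, in the manner of element distinctness \cite{AmbED}. The second rests on a dichotomy. Either the stored optimal solutions predict how the optimum continues beyond them, or they confine a large part of the optimum to a short list. Prediction from optimal solutions of smaller subproblems is an idea of Meng and Tupker \cite{MT}, who use it in polynomial space, and the separation of high and low degrees is a classical device \cite{AYZ}. The short list is then used inside Miyamoto's algorithm. What we add is the walk over tables, the dichotomy, and the search procedures that exploit it.

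\section{Scheduling Algorithms}

Job $i$ needs $T_{ij}$ units of time on machine $j$, where $0\le T_{ij}<Q=2^q$. A {\it schedule} assigns each job to one machine. The {\it load} of a machine is the total time of its jobs, and the {\it makespan} is the largest load. It is enough to find a schedule that meets a given deadline $\tau\le NQ$, because binary search on $\tau$ then yields the optimum.

No classical bound $\Os(c^N)$ with $c<2$ is known to us, even for identical machines. Dhar et al.\ \cite{Dhar} obtain one for that case under the asymptotic rank conjecture. The new subexponential algorithm for Set Cover \cite{KKN} requires sets of size $o(\sqrt{\log N})$, while a machine may receive any number of jobs.

As far as we know, the quantum bounds quoted above have not been stated for $R||C_{max}$, so we compare with what their methods could give. A method that sweeps through the jobs in one direction only has to remember the best load reached so far. The best base of this kind is $1.742$. The methods with bases $1.728$ and $1.70961$ also store solutions for runs of jobs from the middle of the sequence. Such a run can begin on one partly filled machine and end on another. The direct remedy is to guess the loads at the cuts, at the price of a power of $Q$.

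\begin{center}
\begin{tabular}{l||c|c}
\hline
Dependence on the processing times & Earlier methods & This paper\\
\hline\hline
polynomial in $q$ & $1.742^N$ \cite{MT} & $1.72^N$\\
polynomial in $Q$ & $1.70961^N$ \cite{Miy} & $1.707^N$\\
\hline
\end{tabular}
\end{center}

\section{Information Encoding}\label{encoding}

We use the memory model of \cite{Miy}. A word can be read or written in one step even when its address is in superposition.

A set of $uN$ jobs has {\it mass} $u$. A quantity has {\it rate} $\rho$ if it is $\Os(2^{\rho N})$. Logarithms are binary, and
$$
h(u)=-u\log u-(1-u)\log(1-u),\qquad \Lambda(u,v)=u\,h(v/u).
$$
Up to polynomial factors, $\binom{uN}{vN}$ equals $2^{\Lambda(u,v)N}$. Rounding a set size changes only these factors. All numerical bounds below come from evaluating $h$, $\Lambda$ and their derivatives at the stated points.

Consider a group of machines numbered $1,\ldots,m$. For a set $S$ of jobs, let $f_j(S)$ be the least load of machine $j$ over the schedules of $S$ on machines $1,\ldots,j$ that meet the deadline. It is $\infty$ if there is no such schedule. Let $f_0(S)$ be finite only for $S=\emptyset$. Then
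\begin{equation}\label{dp}
f_j(S)=\begin{cases}
0&\text{if } f_{j-1}(S)<\infty,\\
\min_{i\in S}\,[f_j(S\setminus\{i\})+T_{ij}]&\text{otherwise,}
\end{cases}
\end{equation}
where a value above $\tau$ is replaced by $\infty$. Indeed, either machine $j$ can stay empty, or one of its jobs can be removed. Define $g_j(S)$ in the same way for machines $j,\ldots,m$. These values can be tabulated for all subsets of a set of mass $y$ at rate $y$, and for all sets of mass at most $s\le1/2$ at rate $h(s)$.

\begin{lemma}\label{cut}
Fix $0\le k\le|S|$. The set $S$ can be scheduled on the group within the deadline if and only if $f_j(B)+g_j(S\setminus B)\le\tau$ for some machine $j$ and some $B\subseteq S$ with $|B|=k$.
\end{lemma}

\begin{proof}
Given a schedule, list its jobs in machine order, cut the list after $k$ jobs, and let $j$ be the machine at the cut. Conversely, the two partial schedules share only machine $j$, where their loads add.
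\end{proof}

\noindent{\bf Example:} The first three jobs in the example of \cite{LM} have times $(1,3)$, $(2,1)$ and $(6,2)$ on the first two machines. With $\tau=4$ the possible pairs of loads are $(1,3)$ and $(3,2)$, so $f_2=2$. If earlier jobs have used two units of time on the first machine, the best value is $3$. Thus one number does not describe a run that shares a machine at both ends. Section \ref{walk} avoids such runs.

\section{Generalized Search Procedures}

Besides Grover's search we use three published results.

\begin{itemize}
\item {\it Walk search} \cite{MNRS}. Consider a symmetric ergodic Markov chain with eigenvalue gap $\Delta$, in which the fraction of marked states is zero or at least $p$. Suppose it costs $\mathsf S$ to prepare the uniform superposition of states with their data, $\mathsf U$ to make a step, and $\mathsf C$ to check a state. Then a marked state, if there is one, can be found at cost $\mathcal O(\mathsf S+p^{-1/2}(\Delta^{-1/2}\mathsf U+\mathsf C))$.

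\item {\it Tree search}. Consider a binary tree of polynomial depth, given by local access, and a number $V$. In time $\Os(\sqrt V)$ one can estimate the size of the tree within a constant factor, or report that it is $\Omega(V)$ \cite{AK}. If the size is at most $V$, one can find a marked leaf, or report that none exists, in the same time \cite{Mon}.

\item {\it Variable-time amplification} \cite{AmbVT}. Suppose an algorithm succeeds with probability $p$, and its stopping time has maximum $t_{max}$ and mean square $t_{av}^2$. Then constant success probability can be reached in time $t_{max}+t_{av}/\sqrt p$, up to logarithmic factors.
\end{itemize}

We reduce the error of each subroutine to $2^{-N^2}$ by repetition, defer its measurements, and abort it after $2^{\mathcal O(N)}$ steps. Failures then have a negligible effect on success probabilities and on mean square times.

Call a tree {\it explorable} if it has polynomial depth and $2^{\mathcal O(N)}$ vertices, and if the number of children of a vertex, any one child, and the cost of a leaf can be computed in polynomial time from stored tables. A vertex is named by its path from the root. A cost is an integer or $\infty$, and it is $\infty$ unless we specify it.

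\begin{lemma}\label{trees}
Let each member $H$ of an efficiently indexed family have two explorable trees, and let $V=2^{\mathcal O(N)}$ be the total number of vertices in all these trees. Given $K$, we can find an $H$ and a leaf in each of its trees with total cost at most $K$, or report that none exist. With the error convention above, the procedure stops in time $\Os(\sqrt V)$ without being given $V$.
\end{lemma}

\begin{proof}
Make the trees binary, which at most doubles their size. Hang them under a common root and estimate $V$ by trying successive powers of two.

For a single $H$, estimate the total size $V_H$ of its two trees in the same way. Find a cheapest leaf in each by tree search and binary search on the cost, and compare the sum with $K$. This takes time $\Os(\sqrt{V_H})$.

If the family has $n$ members and $H$ is chosen uniformly, the mean square time is $\Os(V/n)$. The success probability is $\Omega(1/n)$ when a solution exists. Apply variable-time amplification, and cut it off at its time bound $\Os(\sqrt V)$.
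\end{proof}

\section{Searching for a Schedule with a Given Deadline}\label{walk}

In this section we prove Theorem \ref{general}. Put
$$
s=0.2325,\qquad y=0.588,\qquad \kappa=0.1944.
$$
We show that every step has rate at most $y+\kappa=0.7824<\log1.72$.

\medskip\noindent{\bf Dividing the machines.}
Fix a schedule that meets the deadline. The mass of a group of machines is the mass of their jobs. Call a machine {\it large} if its mass exceeds $0.2$; there are at most four. Call a group {\it simple} if it consists of some large machines and an initial segment of the machines that are not large.

\begin{lemma}\label{groups}
Either some simple group has mass in $[0.4,0.6]$, or a group of at most two machines has mass above $0.6$.
\end{lemma}

\begin{proof}
Suppose the first alternative fails. Start with all large machines and add the others in order. The mass ends at $1$ and cannot jump over $[0.4,0.6]$, so it starts above $0.6$. Take a minimal set of large machines with mass above $0.6$. Deleting a member leaves mass below $0.4$, and hence leaves at most one large machine.
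\end{proof}

There are polynomially many candidates for this group and its mass, and we try them all. The remaining machines form a second group. For both groups we store $f$ and $g$ on all sets of mass at most $s$. This {\it global table} has rate $h(s)<0.78235$.

\medskip\noindent{\bf Two machines with most of the jobs.}
For $n$ jobs on two machines we use the method of \cite{HS,BHT}. List the load pairs of all assignments of the first $n/3$ jobs, sort them by the first load, and store the prefix minima of the second. An assignment of the other jobs can then be tested by binary search, so Grover's search solves the problem in time $\Os(2^{n/3})$.

In the second case of Lemma \ref{groups}, we search for the set of jobs on the remaining machines, which has mass $v<0.4$. We test this set by searching over its divisions into halves, using Lemma \ref{cut} and the global table. We test its complement by the two-machine method. The rate is
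$$
\frac{h(v)}2+\max\Big\{\frac v2,\frac{1-v}3\Big\}
\le\max\Big\{0.7,\ \tfrac12\log(1+2^{2/3})\Big\}=0.7 .
$$

\medskip\noindent{\bf Two balanced groups.}
In the first case, write the masses of the groups as $s+u_1$ and $s+u_2$. Then $u_1+u_2=0.535$ and $0.1675\le u_r\le0.3675$. Lemma \ref{cut} divides the jobs of group $r$ into a set $B_r$ of mass $u_r$ and a set of mass $s$. The global table covers the second set.

To cover $B_r$ we use random sets $Z$ of mass $y$, each stored with the values of $f$ on all its subsets. Up to a polynomial factor, $Z$ contains $B_r$ with probability $2^{-I(u_r)N}$, where
$$
I(u)=h(u)-\Lambda(y,u),\qquad I'(u)=\log\frac{1-u}{y-u}.
$$
Put $\pi(u)=\max\{0,I(u)-\kappa\}$ and $\pi_r=\pi(u_r)$. The walk is defined as follows.

\begin{itemize}
\item A state has $\lceil2^{(I(u_r)-\pi_r)N}\rceil$ slots for group $r$, and so $\mathcal O(2^{\kappa N})$ slots in all. Each slot holds a set $Z$ and its table. Preparing the uniform superposition has rate $\kappa+y$.

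\item A step chooses a slot uniformly and replaces its set by a uniformly random one. The gap is the reciprocal of the number of slots. The quantum step erases the table of that slot, exchanges the old and new sets, and builds the new table, at rate $y$. A table depends only on its set, so no history is left behind.

\item For each set $H$ of mass $s+u_1$, put $H_1=H$ and let $H_2$ be its complement. The tree of $H_r$ branches first on a slot of group $r$, and then on the subsets $B\subseteq H_r\cap Z$ of mass $u_r$. Such a leaf has cost $0$ if $f_j(B)+g_j(H_r\setminus B)\le\tau$ for some $j$. A state is marked if some $H$ has a leaf of cost $0$ in both trees. We check this by Lemma \ref{trees}.
\end{itemize}

A marked state yields a schedule by tracing back through (\ref{dp}). Conversely, a state is marked whenever each $B_r$ lies in a set stored for group $r$. Thus $1/p$ has rate $\pi_1+\pi_2$.

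Since $I'$ is increasing, $\pi(u)+\pi(0.535-u)$ is convex. Its maximum is therefore at an endpoint. We have $I(0.1675)<0.146<\kappa$ and $I(0.3675)<0.3876<2\kappa$, so $\pi_1+\pi_2\le\kappa$. The steps of the walk have total rate
$$
(\pi_1+\pi_2)/2+\kappa/2+y\le\kappa+y .
$$

It remains to bound the checks. The number of slot vertices, over all $H$, has rate $1+\kappa$. They contribute a total rate of at most $(1+2\kappa)/2<0.7$. A vertex below a slot of group $2$ is determined by the slot, by $B$ and by $H_2\setminus B$. Their number has rate
$$
I(u_2)-\pi_2+\Lambda(y,u_2)+\Lambda(1-u_2,s)=h(s)+\Lambda(1-s,u_1+s)-\pi_2 .
$$
After taking the square root and multiplying by $p^{-1/2}$, we obtain the rate
\begin{equation}\label{check}
\tfrac12\big[h(s)+\Lambda(1-s,u_1+s)+\pi(u_1)\big].
\end{equation}
If $\pi(u_1)=0$, this is at most $(h(s)+1-s)/2<0.775$. Otherwise it equals $(\Phi(u_1)-\kappa)/2$, where
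$$
\Phi(u)=h(s)+\Lambda(1-s,u+s)+I(u),\qquad
\Phi'(u)=\log\frac{(1-2s-u)(1-u)}{(u+s)(y-u)} .
$$
The derivative has the sign of $2u^2-1.8905u+0.39829$. On our interval this changes sign once, from positive to negative, between $0.3169$ and $0.317$. At $0.317$ the three terms of $\Phi$ are $0.78234$, $0.66074$ and $0.31569$ to five places. Hence $\Phi<1.7588$ on the interval, and (\ref{check}) is below $0.7822$. The bound for group $1$ is symmetric. This proves Theorem \ref{general}.

\section{Searching for an Optimal Partition}\label{blocks}

The second algorithm solves a more abstract problem, of the kind considered in \cite{MT}. Let the constant $t$ be a multiple of $1000$, and let $N$ be a multiple of $360t$. There are $t$ {\it blocks}. Block $r$ must receive a set $Y$ of $N/t$ jobs, at a cost $c_r(Y)$. A cost is $\infty$ or a nonnegative integer of polynomial length, and can be computed in time $\Os(2^{N/t})$.

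An {\it assignment} on a set $G$ of blocks gives them disjoint sets of jobs, and its cost is the sum of their costs. The mass of $G$ is $|G|/t$.

\begin{theorem}\label{partition}
For every sufficiently large such $t$, a cheapest assignment on all blocks can be found with bounded error in quantum time $\Os(2^{0.7714N})$.
\end{theorem}

We prove this in the rest of the section. From now on $s=0.226$, so that $h(s)<0.77098$. We write $\varepsilon$ for any quantity that tends to $0$ as $t$ grows. Listing all candidates for one block, with their costs, has rate $\varepsilon$.

First replace $c_r(Y)$ by
$$
t^Nc_r(Y)+(r-1)\sum_{i\in Y}t^{\,i-1}.
$$
This only breaks ties. Now two assignments of the same jobs to the same blocks never have the same finite cost. Let $\opt_G(U)$ be the cheapest assignment of the job set $U$ to $G$, when one of finite cost exists. We store it for every $G$ of mass at most $s$ and every $U$ of the same mass. Adding one block at a time builds this global table at rate $h(s)+\varepsilon$.

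Let $X^*$ be the optimum on all blocks. Its restriction to any $G$ is of the form $\opt_G(U)$, since otherwise we could improve it. By binary search it suffices to find an assignment of cost at most $K$, assuming that $X^*$ has cost at most $K$. Every assignment we return is verified.

\medskip\noindent{\bf Light and heavy halves.}
Divide the blocks into two halves. Divide each half into ordered sets $W$, $E$, $R$ of masses $s$, $0.048$, $s$. The table covers $W$ and $R$, and we try to predict $E$.

Let $J\subseteq E$ be nonempty, of mass $x\le0.024$. Let $W_J$ be $W$ without its first $|J|$ blocks, so that $W_J\cup J$ has mass $s$. Let $\mathcal T_J$ be the set of all stored assignments on $W_J\cup J$. There is at most one for each job set, so
$$
|\mathcal T_J|\le2^{h(s)N}.
$$
For a partial assignment $X$, let $n_J(X)$ be the number of members of $\mathcal T_J$ that agree with $X$ on their common blocks. Sorting makes all these counts available at rate $h(s)$. Let $X^*_k$ be the restriction of $X^*$ to $W$ and the first $k$ blocks of $E$. Define
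$$
\theta(x)=\begin{cases}
0.046+0.625\,x&\text{if } 0\le x\le0.024,\\
0.061\,x/0.024&\text{if } 0.024\le x\le0.048.
\end{cases}
$$
The half is {\it light} if $n_J(X^*_0)\le2^{\theta(|J|/t)N}$ for every such $J$, and {\it heavy} otherwise. We give one procedure for the case of two light halves, and one for each half and each $J$ that could violate the inequality. There are constantly many procedures, and we run them all.

\medskip\noindent{\bf (i) Both halves are light.}
Let $X$ be an assignment on $W$ and the first $k-1$ blocks of $E$. Give a candidate $Y$ for the $k$th block the score
$$
p(Y\mid X)=\max_{J\ni k}\frac{n_J(X,Y)}{n_J(X)},
$$
with $0/0=0$. For each $J$ the ratios sum to at most $1$ over $Y$, so the scores sum to at most $2^t$. The {\it weight} of a partial assignment is the product of the scores of its blocks in $E$. Call it {\it live} if its weight is at least $2^{-\theta(x)N}$, where $x$ is the mass of those blocks. A fixed assignment on $W$ has at most $2^{t^2}2^{\theta(x)N}$ live extensions by mass $x$.

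We claim that every $X^*_k$ is live. Let $p_k$ be the score of the $k$th block of the optimum. The count $n_J(X^*_k)$ changes only at steps $k\in J$. It ends at $1$, because the restriction of $X^*$ belongs to $\mathcal T_J$. Therefore
$$
\prod_{k\in J}p_k\ \ge\ \prod_{k\in J}\frac{n_J(X^*_k)}{n_J(X^*_{k-1})}
=\frac1{n_J(X^*_0)}\ \ge\ 2^{-\theta(|J|/t)N}.
$$
For $k\le0.024t$, take $J=\{1,\ldots,k\}$. For larger $k$, let $J$ consist of the $0.024t$ blocks with the smallest scores among the first $k$. Then
$$
p_1\cdots p_k\ \ge\ \Big(\prod_{i\in J}p_i\Big)^{k/|J|}\ \ge\ 2^{-\theta(k/t)N},
$$
which proves the claim.

For a set $H$ of mass $1/2$, form the following tree.
\begin{itemize}
\item The children of the root are the sets $U\subseteq H$ of mass $s$. Each carries the assignment $\opt_W(U)$, and is a leaf if this does not exist.
\item A live vertex that has not filled $E$ has a child for every choice of the next block among the unused jobs of $H$. A vertex that is not live is a leaf.
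\item A live vertex that has filled $E$ is a leaf. Its cost is that of its assignment, completed by $\opt_R$ on the unused jobs of $H$.
\end{itemize}
Apply Lemma \ref{trees}, with $H$ assigned to the first half and its complement to the second. By the claim, $X^*$ is represented by a pair of leaves.

Whether a vertex is live does not depend on $H$. An assignment of mass $s+x$ is contained in at most $2^{\Lambda(1-s-x,1/2)N}$ sets $H$. Over all trees, the number of live vertices at this level therefore has rate
$$
h(s)+\theta(x)+\Lambda(1-s-x,1/2).
$$
The derivative of the last term lies between $-1.69$ and $-1.49$. Thus the sum decreases up to $x=0.024$ and increases afterwards. Its values at $x=0$ and $x=0.048$ are at most
$$
0.77098+0.046+0.72570=1.54268,\qquad 0.77098+0.122+0.64953=1.54251.
$$
Counting the children of live vertices adds $\varepsilon$. The search has rate $0.77134+\varepsilon$.

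\medskip\noindent{\bf (ii) One half is heavy.}
Let $J$, of mass $x$, violate the inequality, and put $d=s-x$. Consider the assignments on $W_J$ that have more than $2^{\theta(x)N}$ extensions in $\mathcal T_J$. Let $\mathcal D$ be the list of their job sets. It contains the job set that $X^*$ gives to $W_J$. Different assignments have different extensions, so
\begin{equation}\label{short}
|\mathcal D|\le2^{(h(s)-\theta(x))N}.
\end{equation}

Regroup the blocks into $G_D=W_J$ and three further sets $G_C$, $G_A$, $G_B$ of masses $\sigma-d$, $0.222$, $0.35$, where $\sigma=0.428$. Since $0.202\le d\le s$, the global table covers all of these except $G_B$.

\smallskip\noindent{\it Using the short list.}
For a set $P$ of mass $\sigma$, we need a small tree that displays the members of $\mathcal D$ inside $P$. Fix a division of the jobs into $25$ equal parts. For each part $L$, each $D\in\mathcal D$, and each $L'$ with $D\cap L\subseteq L'\subseteq L$, file $D$ under the key $(L,L',D\setminus L)$. By (\ref{short}) and $\theta(x)>0.04$, this index has rate $h(s)$.

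Given $P$, choose the first part $L$ that maximizes $|P\cap L|$. The tree branches on all subsets $Y\subseteq P\setminus L$, and then on the sets filed under $(L,P\cap L,Y)$. These are exactly the members $D\subseteq P$ of $\mathcal D$. The leaf $D$ has the combined cost of $\opt_{G_D}(D)$ and $\opt_{G_C}(P\setminus D)$.

The first level has rate $0.96\sigma=0.41088$. For a uniformly random $P$, the expected size of the second level has rate
$$
h(s)-\theta(x)-h(d)+\Lambda(\sigma,d).
$$
The derivative in $x$ is $-0.625+\log\frac{1-d}{\sigma-d}>0$. So the maximum is at $x=0.024$, where to six places it is
\begin{equation}\label{eta}
0.770973-0.061-0.725910+0.427029<0.4111 .
\end{equation}
Trying every division of $P$ there would have rate above $0.427$. This is the saving over \cite{Miy}.

\smallskip\noindent{\it The restricted table.}
We treat $G_B$ by Miyamoto's random coloring, with color counts close to his. Divide $G_B$ into three consecutive segments of masses $0.279$, $0.035$, $0.036$, and prescribe the following masses of blue and red jobs. Within a segment, all blocks get equal shares.

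\begin{center}
\begin{tabular}{l||ccc|c|c||c}
\hline
 & Segment 1 & Segment 2 & Segment 3 & $G_A$ & $G_C\cup G_D$ & Total\\
\hline\hline
blue & 0.248 & 0.028 & 0.026 & 0.066 & 0.026 & 0.394\\
red  & 0.031 & 0.007 & 0.010 & 0.156 & 0.402 & 0.606\\
\hline
\end{tabular}
\end{center}

One trial consists of the following steps.
\begin{enumerate}
\item Color a uniformly random set of mass $0.394$ blue, and the other jobs red.
\item For every prefix of $G_B$ and every job set with the color counts of that prefix, compute the cheapest assignment that gives each block its prescribed counts. Do this by adding one block at a time.
\item Apply Lemma \ref{trees} to the sets $P$ of blue mass $0.026$ and red mass $0.402$. The first tree of $P$ is the one just described. The second has a leaf for each set $B$ disjoint from $P$, of blue mass $0.302$ and red mass $0.048$. Its cost is the value of $B$ from step 2, plus the cost of $\opt_{G_A}$ on the remaining jobs.
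\end{enumerate}

The trial succeeds if $X^*$ has the prescribed counts. Since $t$ is constant, this has probability $2^{-\gamma N}$ up to a polynomial factor, where
\begin{align*}
\gamma={}&h(0.394)-\big[0.279\,h(\tfrac19)+0.035\,h(\tfrac15)+0.036\,h(\tfrac5{18})\big]\\
&-\Lambda(0.222,0.066)-\Lambda(0.428,0.026).
\end{align*}
The four terms are $0.967332$, $0.196363$, $0.194908$ and $0.141414$ to six places, so $\gamma<0.4347$.

A prefix with blue mass $b$ and red mass $r$ has a table of rate
$$
F(b,r)=\Lambda(0.394,b)+\Lambda(0.606,r).
$$
Along each segment, $r$ is an affine function of $b$. Hence $F$ is concave there and lies below any tangent. The next table gives a tangent for each segment, and shows that step 2 has rate $0.5539+\varepsilon$.

\begin{center}
\begin{tabular}{c||c|c|c|c}
\hline
Range of $b$ & Point $(b,r)$ & $F$ & $dF/db$ & Bound on the range\\
\hline\hline
$[0,\,0.248]$ & $(0.232,0.029)$ & 0.55297 & $0.0212$ & 0.5534\\
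$[0.248,\,0.276]$ & $(0.264,0.035)$ & 0.55345 & $-0.0150$ & 0.5538\\
$[0.276,\,0.302]$ & $(0.289,0.043)$ & 0.55345 & $-0.0335$ & 0.5539\\
\hline
\end{tabular}
\end{center}

In step 3, the number of sets $P$ and the size of each second tree have rates
\begin{align*}
\Lambda(0.394,0.026)+\Lambda(0.606,0.402)&<0.6967,\\
\Lambda(0.368,0.066)+\Lambda(0.204,0.156)&<0.4104.
\end{align*}
Choose the coloring at random, and then choose $P$ uniformly among the sets with the required counts. By symmetry, $P$ is uniform among all sets of mass $\sigma$. The list $\mathcal D$ does not depend on the coloring, so (\ref{eta}) applies. The expected total size of the trees thus has rate $0.6967+0.4111=1.1078$.

By Lemma \ref{trees}, the root mean square time of a trial has rate $0.5539+\varepsilon$. Each tree has $\mathcal O(2^{\sigma N})$ vertices, so a trial can be aborted at rate $0.6$. Variable-time amplification of the trial then has rate
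$$
0.4347/2+0.5539+\varepsilon=0.77125+\varepsilon .
$$
For large $t$, both cases and the global table have rate below $0.7714$. This proves Theorem \ref{partition}.

\section{Determination of the Makespan and of a Shortest Tour}

We now derive Theorem \ref{faster}, using $0.7714<\log1.707$. Fix $t$ as in Theorem \ref{partition}. Jobs of zero length can be added to make their number a multiple of $360t$.

Place the time intervals $[0,\tau]$ of the $M$ machines end to end, and guess $t-1$ integer points that cut this line into $t$ pieces. The capacity of a machine for block $r$ is the length of its overlap with piece $r$. Put $c_r(Y)=0$ if $Y$ can be scheduled within these capacities, and $c_r(Y)=\infty$ otherwise. Recurrence (\ref{dp}), with a separate deadline for each machine, computes this in time $\Os(2^{N/t})$. The capacities of a machine sum to $\tau$, so an assignment of finite cost gives a schedule that meets the deadline.

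\begin{itemize}
\item[(a)] Given a schedule that meets the deadline, list its jobs in their order along the line, and cut at the completion of every $(N/t)$th job. These cuts admit an assignment of cost $0$. There are at most $(M\tau+1)^t=\Os(2^{qt})$ guesses. For $q\le\delta N$ the total rate is $0.7714+t\delta$.

\item[(b)] Suppose the schedule has at most $\delta N$ jobs on each machine. Collect consecutive machines into groups, closing a group as soon as it has $N/t$ jobs. This gives $t$ groups, possibly empty, with at most $(1/t+\delta)N$ jobs each. Jobs of zero length fill them to a common size, for a total of $(1+t\delta)N+\mathcal O(1)$ jobs. All cuts now fall between machines, so there are at most $(M+1)^t$ guesses. The total rate is $0.7714(1+t\delta)$.
\end{itemize}

Both rates are below $\log1.707$ when $\delta$ is small. An optimal schedule meets every feasible deadline, so in either case binary search finds the minimum makespan.

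For TSP, add a constant to all weights to make them nonnegative. Pad the instance by replacing one city with a directed path of zero weight, as in \cite{Miy}. Cut an optimal tour into $t$ runs of equal length, and guess their first cities $v_1,\ldots,v_t$, with $v_{t+1}=v_1$. Let $c_r(Y)$ be the least weight of a path that starts at $v_r$, visits exactly the cities of $Y$, and then moves to $v_{r+1}$. It is $\infty$ if $v_r\notin Y$ or no such path exists.

The Held--Karp recurrence \cite{HK} computes $c_r(Y)$ in time $\Os(2^{N/t})$. Every assignment of finite cost gives a tour of that weight, and the correct guess admits the optimal tour. There are at most $N^t$ guesses, and Theorem \ref{faster} follows.

\section{Summary}

A quantum computer can solve $R||C_{max}$ in time $\Os(1.72^N)$, whatever the number of machines and the length of the processing times. It does so by walking over collections of small dynamic programming tables.

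When the solution can be cut into small independent blocks, the base drops to $1.707$. A table of optimal partial solutions has only one entry for each set of jobs. A part of the optimum therefore either has few continuations in the table or belongs to a short list, and each alternative shortens the search.

We have not obtained the base $1.707$ for instances that combine very long processing times with a machine holding a constant fraction of the jobs. Unlike the algorithm of \cite{LM}, ours need exponential memory with quantum access. The polynomial factors in Theorem \ref{faster} have large degree, so its improvement is asymptotic. We do not claim that either base is optimal.

\end{document}
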